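\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}[theorem]{Example}
\newdefinition{remark}[theorem]{Remark}

\begin{document}
\title{A Measurable Curtis--Hedlund--Lyndon Theorem for Permutive
and for Positively Expansive Additive Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a cellular automaton, in any dimension, that is permutive at the
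vertices of its neighbourhood. We prove that every measurable homomorphism from
it to a cellular automaton with no larger neighbourhood is a block code, and
that every measurable factor of it is a topological factor. No algebraic
structure is assumed. We then prove the corresponding statements for a class of
two-dimensional subshifts containing the space-time diagrams of all positively
expansive additive cellular automata over a finite abelian group. Consequently,
measurable isomorphism and topological conjugacy coincide on the bipermutive and
the positively expansive additive cellular automata. For nearest neighbour
bipermutive rules over an alphabet of prime size, both reduce to an isomorphism
of multiplication tables.
\end{abstract}

\begin{keyword}
Cellular Automata \sep Permutivity \sep Additive Cellular Automata \sep
Positive Expansivity \sep Rigidity
\end{keyword}

\maketitle

\section{Introduction}

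By the Curtis--Hedlund--Lyndon theorem~\cite{Hed}, a continuous map that commutes
with the shift is a block code. We show that continuity can be weakened to
measurability when the map also intertwines two cellular automata (CA) of a
suitable kind. In other words, the ergodic theory of these CA, taken together
with the shift, remembers their local structure.

Our starting point is the characterization of positively expansive additive CA by
Dennunzio, Formenti and Margara~\cite{DFM}. It is a condition on the Newton
polygon of a characteristic polynomial: the base must extend strictly beyond the
rest of the polygon on both sides. We keep only the polygon and discard the
algebra.

Rigidity of measurable maps is known for many algebraic $\Z^d$-actions, by work of
Kitchens and Schmidt~\cite{KS}, Bhattacharya and Schmidt~\cite{BS} and
Einsiedler~\cite{Ein}; see also~\cite{FY} for continuous maps between linear CA.
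These results concern compact groups, and their proofs use the group law. In the
non-linear case, Ward~\cite{War} told certain nonabelian multiplication rules
apart from abelian ones, and Pivato~\cite{Piv} studied the invariant measures of
bipermutive CA. We know of no earlier theorem that gives continuity of the
measurable homomorphisms, or of the measurable factors, of an arbitrary
bipermutive CA.

The proofs compare an input configuration $x$ with an output configuration $y$,
in three steps.
\begin{enumerate}
\item An entropy count shows that the part of $y$ lying deep inside a half-space
carries \emph{almost} no information about the cells of $x$ on its boundary.
\item Transport along the boundary turns ``almost no'' into ``no''. For maps,
this is because the entropies involved are logarithms of integers. For factors,
it is done by a majority vote.
\item A function that is measurable with respect to enough half-spaces depends
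on finitely many cells.
\end{enumerate}
The integrality used in the second step goes back to Rudolph~\cite{Rud} and, for
CA, to~\cite{HMM,Piv}. Entropies of half-spaces are a tool of~\cite{KS,Ein}, and
polygonal subshifts were introduced by Franks and Kra~\cite{FK}.

We do not settle the case of an arbitrary positively expansive CA
(see Remark~\ref{limits}).

\section{Basic notions}

Let $A$ be a finite alphabet with $|A|\geq 2$ and let $d\geq 1$. The \emph{shifts}
of $A^{\Z^d}$ are given by $(\sigma^v c)_w=c_{v+w}$, and $\mu$ denotes the uniform
Bernoulli measure. A function on a subshift is \emph{local} if it depends on
finitely many cells. A \emph{block code} is a shift-commuting map whose value at
the origin is local. When a measure is given, we also use these words for maps
that agree almost everywhere with such a map, and we compare $\sigma$-algebras
modulo null sets.

A \emph{CA} with finite \emph{neighbourhood} $N\subset\Z^d$ is a map
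$F\colon A^{\Z^d}\to A^{\Z^d}$ of the form $F(c)_v=f(c_{v+N})$. It is
\emph{permutive} at $q\in N$ if the local rule $f$ is a bijection in the variable
$q$ whenever the other variables are fixed. It is \emph{additive} if $A$ is an
abelian group and $F$ is an endomorphism. It is \emph{positively expansive} if,
for some finite $W$, the sequence $(F^n(c)_W)_{n\geq0}$ determines $c$.

Let $F$ and $G$ be CA over $A$ and $B$, with $F$ preserving $\mu$. A
\emph{measurable homomorphism} from $F$ to $G$ is a measurable map
$\varphi\colon A^{\Z^d}\to B^{\Z^d}$ such that
\[
\varphi\circ F=G\circ\varphi\quad\text{and}\quad
\varphi\circ\sigma^v=\sigma^v\circ\varphi\quad(v\in\Z^d)
\]
hold $\mu$-almost everywhere. Nothing is required of the image measure. Such a map
is a \emph{measurable isomorphism} if it is an isomorphism of the uniform measure
spaces, and a \emph{conjugacy} if it is a homeomorphism.

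A $\sigma$-algebra $\cC$ is \emph{stable} under $T$ if $T^{-1}\cC\subset\cC$. A
\emph{measurable factor} of $F$ is a $\sigma$-algebra $\cA$ that is stable under
$F$ and all shifts. We call $\cA$ \emph{local} if $\E(f\mid\cA)$ is local for
every local $f$. In that case $\cA$ is generated by the clopen sets it contains.
These form an invariant Boolean algebra, so $\cA$ comes from a continuous factor
map onto a compact zero-dimensional system.

The \emph{relative product} over $\cA$ is the law of a pair $(x,y)$ of
conditionally independent copies given $\cA$. For this pair,
$\E(f(y)\mid x)=\E(f\mid\cA)(x)$, and $\alpha(x)=\alpha(y)$ almost surely for
every $\cA$-measurable $\alpha$.

We write $\gen{\xi}$ for the $\sigma$-algebra generated by $\xi$, and $H$ for
Shannon entropy. If $z$ is a stationary finite-valued field on $\Z^d$ and $\prec$
is a lexicographic order, then~\cite{Con}
\begin{equation}\label{past}
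\lim_{n\to\infty} n^{-d}H(z_{[1,n]^d})=H(z_0\mid z_{\prec 0}).
\end{equation}

\paragraph{Space-time diagrams}
For a one-dimensional CA $F$, let $\Omega_F\subset A^{\Z^2}$ be the subshift of all
$x$ such that row $t+1$ is the image of row $t$ under $F$, for every $t\in\Z$. If
$F$ is surjective, then it preserves $\mu$~\cite{Hed}, and $\Omega_F$ carries a
unique invariant measure $\mu_F$ whose rows are uniform. An invariant measure on a
$\Z^2$-subshift is \emph{totally ergodic} if every $\sigma^v$ with $v\neq0$ is
ergodic.

\section{Results}

\begin{definition}[Vertex-permutive CA]
A CA with neighbourhood $N$ is \emph{vertex-permutive} if $|N|\geq2$ and it is
permutive at every vertex of the convex hull $\conv(N)$.
\end{definition}

\begin{example}
For $d=1$ these are the \emph{bipermutive} CA. They include the rule
$F(c)_i=c_i*c_{i+1}$ of any finite quasigroup $(A,*)$, that is, of any Latin
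square. In every dimension, a linear CA over $\Z/p\Z$, with $p$ prime and with at
least two nonzero coefficients, is vertex-permutive.
\end{example}

\begin{lemma}\label{mixing}
If $F$ is vertex-permutive, $v\in\Z^d$ and $b\geq1$, then $T=\sigma^vF^b$ preserves
$\mu$ and is mixing.
\end{lemma}
\begin{proof}
The CA $T$ has neighbourhood $N'=v+N+\dots+N$ and is again vertex-permutive. Let
$p$ be a point of $N'$ farthest from $0$. Then $p$ is a nonzero vertex, and
$p\cdot w<p\cdot p$ for all other $w\in N'$. Hence $T^n(c)_w$ depends permutively
on $c_{w+np}$, and otherwise only on cells with smaller scalar product with $p$.

List a finite set $W$ so that $p\cdot w$ is nondecreasing. The cell $w+np$ is not
used by the outputs that precede $T^n(c)_w$, so $T^n(c)_W$ is uniform. For large
$n$ the cells $w+np$ also lie outside $W$, and then $T^n(c)_W$ is independent of
$c_W$.
\end{proof}

Our first main result follows. Its proof occupies Section~\ref{proofA}.

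\begin{theorem}\label{thmA}
Let $F$ be a vertex-permutive CA on $A^{\Z^d}$ with neighbourhood $N$.
\begin{itemize}
\item[$(a)$] If $G$ is any CA whose neighbourhood lies in $\conv(N)$, then every
measurable homomorphism from $F$ to $G$ is a block code.
\item[$(b)$] Every measurable factor of $F$ is local.
\end{itemize}
\end{theorem}

A positively expansive additive CA need not be permutive, and it may carry
information at several different speeds. To reach these CA we pass to space-time
diagrams.

\begin{definition}[Polygonal subshift~\cite{FK}]
A subshift $X\subset A^{\Z^2}$ is \emph{polygonal} if there is a convex lattice
polygon $Q$, possibly degenerate, such that for every vertex $q$ and every
$x\in X$ the symbol $x_q$ is determined by the symbols of $x$ at the other lattice
points of $Q$.
\end{definition}

If $Q$ has this property, so does the Minkowski sum $Q+Q'$ for any convex lattice
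polygon $Q'$, because each vertex of the sum is a sum of vertices. Thus any two
polygonal subshifts share a polygon, and their product is polygonal.

\begin{definition}[Finite memory]
An invariant measure on $X\subset A^{\Z^2}$ has \emph{finite memory} if the
following holds for every primitive $u\in\Z^2$ and every finite
$W\subset\{v: u\cdot v=0\}$: there is a finite $D\subset\{v:u\cdot v<0\}$ such that
$x_W$ is conditionally independent of $(x_v)_{u\cdot v<0}$ given $x_D$.
\end{definition}

Our second main result is proved in Section~\ref{proofB}.

\begin{theorem}\label{thmB}
Let $X$ be a polygonal subshift and let $\nu$ be a totally ergodic invariant
measure on $X$ with finite memory.
\begin{itemize}
\item[$(a)$] Let $Y$ be polygonal and let $\lambda$ be a totally ergodic invariant
measure on $X\times Y$ with first marginal $\nu$. Then $\E_\lambda(f(y)\mid x)$ is
local for every local $f$. In particular, every measurable shift-commuting map
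from $(X,\nu)$ to $Y$ is a block code.
\item[$(b)$] Every shift-invariant $\sigma$-algebra of $(X,\nu)$ is local.
\end{itemize}
\end{theorem}

The next lemma verifies these hypotheses for the CA we are interested in.

\begin{lemma}\label{classes}
Let $F$ be a one-dimensional CA. If $F$ is bipermutive or additive, then $\Omega_F$
is polygonal. If $F$ is bipermutive, or additive and positively expansive, then
$\mu_F$ is totally ergodic and has finite memory.
\end{lemma}
\begin{proof}
Suppose that $F$ is bipermutive with neighbourhood $\{l,\dots,r\}$. The triangle
with vertices $(l,0)$, $(r,0)$, $(0,1)$ shows that $\Omega_F$ is polygonal. The
$\sigma$-algebra of row $-n$ increases to the full $\sigma$-algebra as
$n\to\infty$, so total ergodicity follows from Lemma~\ref{mixing} and the mixing of
the shift.

The outer normals of the triangle are $(0,-1)$, $(1,r)$ and $(-1,-l)$. Any $r-l$
consecutive cells of row $0$ are independent of row $1$, and hence of all later
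rows. Indeed, a long word corresponds bijectively to the pair formed by its image
and those $r-l$ symbols. Next, $x_0$ depends permutively on cell $rn$ of row $-n$,
while each cell $(i,t)$ with $i+rt<0$ and $t\geq-n$ depends only on cells of that
row further to the left. So $x_0$ is independent of the half-plane $i+rt<0$. The
third normal is symmetric.

For these three normals, any finite part of the line $u\cdot v=0$ is determined by
the cells just named and finitely many cells of the open half-plane. For every
other $u$ it is determined by finitely many cells of the open half-plane alone.
This proves finite memory.

Now suppose that $F$ is additive. Since $\Omega_F$ is the product of its primary
parts, in proving that it is polygonal we may assume that $p^kA=0$ for a prime $p$.
The CA $F$ induces linear CA over the vector spaces $p^jA/p^{j+1}A$. Lift the
product of their characteristic polynomials to $\pi\in\Z[s^{\pm1},t]$, with
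coefficients in $\{0,\dots,p-1\}$. By the Cayley--Hamilton theorem,
$\pi(\sigma,F)$ maps $(p^jA)^\Z$ into $(p^{j+1}A)^\Z$. Hence $\pi(\sigma,F)^k=0$,
which is a linear recurrence satisfied by every diagram. The coefficients of
$\pi^k$ at the vertices of its Newton polygon are prime to $p$, so that polygon has
the required property.

Finally, suppose that $F$ is also positively expansive. Then $F$ is surjective, and
the iterated preimages of every configuration are dense
\cite[Proposition~51]{KT}. The measure $\mu_F$ is the Haar measure of the group
$\Omega_F$. The entropy $H(x_W\mid x_D)$ is the logarithm of the order of the group
$\{x_W: x\in\Omega_F,\ x_D=0\}$. It is therefore eventually constant as $D$
increases to the half-plane, which is finite memory.

For total ergodicity it suffices to show that a character fixed by $\sigma^{(a,b)}$,
with $(a,b)\neq0$ and $b\geq0$, is trivial. After a translation it is a character
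$\chi$ of row $0$, and $\chi\circ\sigma^aF^b=\chi$. If $b=0$, then $\chi$ is trivial
because it is local. If $b>0$, then $\chi$ is trivial on the dense subgroup
$\bigcup_n\ker F^n$.
\end{proof}

\begin{corollary}\label{additive}
Let $F$ be a one-dimensional CA that is bipermutive, or additive and positively
expansive. Let $G$ be any one-dimensional CA with $\Omega_G$ polygonal, for instance
any bipermutive or additive CA. Then every measurable homomorphism $\varphi$ from
$F$ to $G$ is a block code.
\end{corollary}
\begin{proof}
Applying $\varphi$ to each row gives a measurable shift-commuting map
$\Omega_F\to\Omega_G$. Let $f$ be the indicator of the event that it takes a given
value at the origin. By Lemma~\ref{classes} and Theorem~\ref{thmB}, $f$ is local on
$\Omega_F$.

By finite memory, a local function of the rows $t\geq-n$ remains local when it is
conditioned on the rows $t>-n$. After finitely many such steps we obtain a local
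function of the rows $t\geq0$, and hence of row $0$. These steps do not change $f$,
which is measurable with respect to row $0$.
\end{proof}

\begin{corollary}\label{iso}
Let $F$ and $G$ be one-dimensional CA, each of them bipermutive, or additive and
positively expansive. Alternatively, let them be vertex-permutive CA in any
dimension whose neighbourhoods have the same convex hull. Then every measurable
isomorphism from $F$ to $G$ agrees almost everywhere with a conjugacy.
\end{corollary}
\begin{proof}
The isomorphism and its inverse are block codes. Identities between continuous maps
that hold almost everywhere hold everywhere, since $\mu$ has full support.
\end{proof}

In particular, the group of measurable automorphisms of such a CA is countable.
Moreover, within these classes the number of configurations with given spatial and
temporal periods is a measurable invariant, although these configurations form a
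null set.

We conclude with a case in which the classification can be read off the local
rules. The \emph{left} and \emph{right multiplication groups} of a quasigroup are
generated by the maps $a\mapsto c*a$ and $a\mapsto a*c$, respectively. They are
transitive, so they are primitive whenever $|A|$ is prime.

\begin{corollary}\label{tables}
Let $(A,*)$ and $(B,\circ)$ be finite quasigroups with associated CA $F$ and $G$.
Suppose that both multiplication groups of $(A,*)$ are primitive. Then the
measurable isomorphisms from $F$ to $G$ are exactly the maps
$\varphi(x)_i=\theta(x_{i+r})$, where $r\in\Z$ and $\theta$ is an isomorphism of
quasigroups.
\end{corollary}
\begin{proof}
These maps are clearly isomorphisms. Conversely, by Corollary~\ref{iso} we may
assume that $\varphi$ is a conjugacy, and then $|A|=|B|$. Put $y=\varphi(x)$, and
write $y_0=\psi(x_{\leq r})$ with $r$ minimal. The map $T=\sigma^{-1}F$ acts on
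left half-lines.

For $\omega=x_{<r}$, let $P(\omega)$ be the partition of $A$ in which $a$ and $b$
are equivalent when $\psi(T^n(\omega a))=\psi(T^n(\omega b))$ for all $n\geq0$. Let
$c_n$ be the last symbol of $T^n\omega$, and let $L_c(a)=c*a$. Then $P(\omega)$
refines $L_{c_0}^{-1}P(T\omega)$. The numbers of classes of these two partitions
have the same distribution, so the partitions agree almost surely. Hence
\[
P(\omega)=L_{c_0}^{-1}\cdots L_{c_{n-1}}^{-1}P(T^n\omega).
\]
By permutivity, $\omega\mapsto(c_n)_{n\geq0}$ is a measure-preserving bijection
that turns $T$ into the one-sided shift. So the largest conditional probability of
a value of $P$, given $c_0,\dots,c_{n-1}$, is a constant independent of $n$. By
martingale convergence it equals $1$.

Thus $P$ is almost surely a fixed partition, preserved by every $L_c$. It has more
than one class because $r$ is minimal, so by primitivity its classes are
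singletons. This means that $x_r$ is determined by $x_{<r}$ and $y_{\leq0}$.
Translating and iterating gives
$\gen{x_{\leq r}}=\gen{x_{\leq r-j}}\vee\gen{y_{\leq0}}$ for every $j\geq0$. Since
$\varphi^{-1}$ is a block code, we get $\gen{x_{\leq r}}=\gen{y_{\leq0}}$.

The mirror argument gives $\gen{x_{\geq s}}=\gen{y_{\geq0}}$ for some $s$. Both $x$
and $y$ have independent coordinates, so $\gen{y_0}=\gen{x_{[s,r]}}$. As $|A|=|B|$,
it follows that $s=r$ and $y_0=\theta(x_r)$ for a bijection $\theta$. The identity
$\varphi F=G\varphi$ now reads $\theta(a*b)=\theta(a)\circ\theta(b)$.
\end{proof}

\begin{remark}\label{limits}
Neither the condition $|N|\geq2$ nor total ergodicity can be dropped. For the
identity CA on two binary tracks, one can add to the second track any measurable
shift-commuting function of the first.

Our proofs need directions along which finitely many symbols are transported
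bijectively. We have no substitute for these directions in a general positively
expansive CA, and we leave open whether Corollary~\ref{iso} holds for all such CA.
\end{remark}

\section{Proof of Theorem~\ref{thmA}}\label{proofA}

We begin with two lemmas that are used for both main theorems. Let $T$ be a
measure-preserving map, not necessarily invertible. We say that a finite-valued
variable $\xi$ is \emph{transported by $T$ over $\cC$} if $\cC$ is stable under $T$
and
\[
\cC\vee\gen{\xi}=\cC\vee\gen{\xi\circ T}.
\]
This property persists when $\cC$ is replaced by a larger stable $\sigma$-algebra.
The first lemma is a form of the argument of~\cite{Rud,HMM,Piv}.

\begin{lemma}\label{integer}
Let $T$ be ergodic and let $\xi$ be transported by $T$ over $\cC$. There are an
integer $K$ and a $\cC$-measurable random set $S$ with $K$ elements such that, for
every $n\geq0$, the law of $\xi\circ T^n$ given $\cC$ is uniform on $S\circ T^n$. In
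particular, $H(\xi\mid\cC)=\log K$.
\end{lemma}
\begin{proof}
By induction, $\cC\vee\gen{\xi\circ T^n}=\cC\vee\gen{\xi}$ for all $n\geq0$. Hence
\[
H(\xi\circ T^n\mid\cC)=H(\xi\mid\cC)=H(\xi\circ T^n\mid T^{-n}\cC).
\]
Let $P$ be the law of $\xi$ given $\cC$. Since $T^{-n}\cC\subset\cC$, the equality
of entropies shows that the law of $\xi\circ T^n$ given $\cC$ is $P\circ T^n$.

Let $p$ be the mass that $P$ gives to the observed value of $\xi$. Given $\cC$, the
variables $\xi$ and $\xi\circ T$ determine each other, so $p\circ T=p$. By
ergodicity $p$ is constant. Therefore every nonzero mass of $P$ equals $p$, and
$p=1/K$ for an integer $K$.
\end{proof}

A relative product need not be ergodic, so Lemma~\ref{integer} cannot be applied to
it directly. The following lemma needs ergodicity of the marginals only.

\begin{lemma}\label{vote}
Let $T$ be an ergodic measure-preserving map of a subshift, let $\xi$ be
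transported by $T$ over $\cC$, and let $\cA$ be stable under $T$. Let $(x,y)$ be the
relative product over $\cA$. There is a local function $\alpha'$ such that
\[
H\bigl(\xi(y)\mid\cC(y)\vee\cD(x)\bigr)=H\bigl(\xi(y)\mid\cC(y)\vee\gen{x}\bigr)
\]
for every $T$-stable $\cD$ with respect to which $\alpha'$ is measurable. Here
$\cC(y)$ and $\cD(x)$ are the copies of $\cC$ and $\cD$ in the two coordinates.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{integer} over $\cC\vee\cA$, and let $S$ be the resulting random
set. By conditional independence, the law of $\xi(y)$ given $\cC(y)\vee\gen{x}$ is
uniform on $S(y)$. It is enough to show that $S(y)$ is measurable with respect to
$\cC(y)\vee\cD(x)$.

For each $n\geq0$ there is a $\cC$-measurable random map $\tau_n$ with
$\xi=\tau_n(\xi\circ T^n)$. Comparing the supports of the two conditional laws gives
\begin{equation}\label{transport}
S=\tau_n(S\circ T^n).
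\end{equation}
Since $S$ is measurable with respect to $\cC\vee\cA$, we can write
$S(y)=\Gamma(y,\alpha(y))$ outside a set $E$ of measure less than $1/4$. Here
$\alpha$ is finite-valued and $\cA$-measurable, and $\Gamma$ is $\cC$-measurable in
its first argument. Choose a local function $\alpha'$ that agrees with $\alpha$
outside a set $E'$ of measure less than $1/4$. Define the \emph{votes}
\[
S_n(x,y)=\tau_n(y)\bigl(\Gamma(T^ny,\alpha'(T^nx))\bigr),\qquad n\geq0.
\]
By stability, each vote is measurable with respect to $\cC(y)\vee\cD(x)$.

Almost surely $\alpha(T^nx)=\alpha(T^ny)$ for all $n$. By~\eqref{transport}, we
therefore have $S_n(x,y)=S(y)$ unless $T^ny\in E$ or $T^nx\in E'$. The ergodic
theorem, applied to $x$ and to $y$ separately, shows that these exceptional $n$ have
upper density less than $1/2$. So $S(y)$ is almost surely the unique value taken by
the votes with lower density greater than $1/2$.
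\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
In case $(a)$, let $x$ be uniform and $y=\varphi(x)$, where $\varphi$ is the given
homomorphism. In case $(b)$, let $(x,y)$ be the relative product over the given
factor. In both cases the pair is shift-invariant, and we must prove that
$\E(f(y)\mid x)$ is local for every local $f$.

Let $\eta$ be a standard basis vector of $\Z^d$ or its opposite. Choose a
lexicographic order such that $\eta\cdot v<\eta\cdot w$ implies $v\prec w$, and set
\[
a_j=H(x_0\mid x_{\prec0},\,y_{\prec-j\eta}),\qquad
b_j=H(y_0\mid y_{\prec0},\,x_{\preceq j\eta}),\qquad
b_\infty=H(y_0\mid y_{\prec0},\,x).
\]
Then $b_j$ decreases to $b_\infty$.

Consider the field $z_v=(x_v,y_{v-j\eta})$. By~\eqref{past} and the chain rule, its
entropy per cell is $a_j+b_j$. On the other hand, for every finite $R$,
\[
H(z_R)\geq H(x_R)+H(y_{R-j\eta}\mid x)\geq|R|\,(\log|A|+b_\infty).
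\]
It follows that
\begin{equation}\label{almost}
\log|A|-(b_j-b_\infty)\leq a_j\leq\log|A|.
\end{equation}

We claim that $a_j=\log|A|$ for some $j$. Let $q$ be the $\prec$-largest element of
$N$. It is a vertex, and every lattice point of $\conv(N)$ is $\preceq q$. The map
$T=\sigma^{-q}F$ is ergodic by Lemma~\ref{mixing}. The symbol $(Tx)_v$ depends only
on $x_{\preceq v}$, and it depends permutively on $x_v$. So $x_0$ is transported by
$T$ over $\gen{x_{\prec0}}$.

In case $(a)$ we have $\varphi(Tx)=\sigma^{-q}G(y)$, and the symbol of this
configuration at $v$ depends only on $y_{\preceq v}$. Hence
$\gen{x_{\prec0},y_{\prec-j\eta}}$ is stable under $T$. By Lemma~\ref{integer}, each
$a_j$ is the logarithm of an integer, and the claim follows from~\eqref{almost}.

In case $(b)$, apply Lemma~\ref{vote} with $\xi(y)=y_0$, $\cC(y)=\gen{y_{\prec0}}$
and $\cD(x)=\gen{x_{\preceq j\eta}}$. It gives $b_j=b_\infty$ for large $j$, and the
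claim again follows from~\eqref{almost}.

Fix $j$ as in the claim. By stationarity, every $x_v$ is uniform and independent of
$(x_{\prec v},y_{\prec v-j\eta})$. Suppose that $f$ depends only on cells $w$ with
$\eta\cdot w\leq s$, and put $U=\{v:\eta\cdot v>s+j\}$. Listing any finite subset of
$U$ in increasing order, we see that $x_U$ is independent of the pair formed by
$f(y)$ and $x_{\Z^d\setminus U}$. Therefore $\E(f(y)\mid x)$ depends only on the
cells of the half-space $\eta\cdot v\leq s+j$.

This holds for all $2d$ choices of $\eta$. For a product measure, a function that is
measurable with respect to each of finitely many sets of coordinates is measurable
with respect to their intersection. Here the intersection is a finite box.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{proofB}

In case $(b)$, put $Y=X$ and let $\lambda$ be the relative product over the given
$\sigma$-algebra. In both cases $\lambda$ is an invariant measure on $X\times Y$, and
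we must show that $\E_\lambda(f(y)\mid x)$ is local for local $f$. The assertion
about maps in $(a)$ then follows, because the measure carried by the graph of a map
is isomorphic to $\nu$ and so is totally ergodic.

\paragraph{Growing polygons}
Fix a nondegenerate polygon $Q$ that works for both $X$ and $Y$. By subdividing
angles, extend its primitive outer normals to a counterclockwise list
$u_1,\dots,u_k\in\Z^2$ with $\det(u_i,u_{i+1})=1$, where indices are taken modulo
$k$. Let $u_i^\perp$ be $u_i$ rotated counterclockwise by a right angle. For
$h\in\Z^k$ put
\[
P(h)=\{v\in\mathbb{R}^2: u_i\cdot v\leq h_i\text{ for all }i\},
\qquad R(h)=P(h)\cap\Z^2.
\]
The lines $u_i\cdot v=h_i$ and $u_{i+1}\cdot v=h_{i+1}$ meet at a lattice point
$p_i(h)$. We have $p_i(h)-p_{i-1}(h)=\ell_i(h)\,u_i^\perp$ for an integral linear
form $\ell_i$.

When all $\ell_i(h)\geq0$, the set $P(h)$ is the lattice polygon with vertices
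$p_i(h)$, and its $i$-th side has lattice length $\ell_i(h)$. On such vectors,
$P(h+h')=P(h)+P(h')$. In particular $Q=P(h^Q)$ for a vector $h^Q$ with
$m_i:=\ell_i(h^Q)\geq0$.

The $u_i$ positively span the plane, so some combination of them with positive
integer coefficients vanishes. We can therefore fix $g\in\Z^k$ with all
$\ell_i(g)>0$. After dilating and translating $P(g)$, we may also assume that all
$g_i>0$.

Let $W_i$ consist of $m_i$ consecutive lattice points of the line $u_i\cdot v=0$,
and let $e_i$ be the $i$-th basis vector of $\Z^k$. Below, $z$ stands for $x$, for
$y$, or for the pair $(x,y)$.

\begin{lemma}\label{side}
Fix $i$ and $w\in\Z^k$, and let $h=ng+w$. For large $n$ there is a lattice point $c$
on the $i$-th side of $P(h)$ with the following properties.
\begin{itemize}
\item[$(i)$] The restrictions of $z$ to $R(h)$ and to $R(h-e_i)\cup(c+W_i)$
determine each other.
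\item[$(ii)$] The set $R(h-e_i)-c$ lies in the half-plane $u_i\cdot v<0$, and it
contains any prescribed finite set of lattice points of that half-plane once $n$ is
large enough.
\end{itemize}
\end{lemma}
\begin{proof}
Take $c$ nearest to the midpoint of the side. Its distance from the lines of the
other sides grows linearly in $n$. This gives $(ii)$ and shows that $c+W_i$ lies on
the side.

For large $n$ we have $P(h)=Q+P(h-h^Q)$. Consider the translates of $Q$ by the
lattice points of the $i$-th side of $P(h-h^Q)$. They lie in $P(h)$, and they meet
its $i$-th side in all the runs of $m_i+1$ consecutive lattice points. The ends of
each run are vertices of the corresponding translate, and all lattice points of the
translate off the side belong to $R(h-e_i)$. So we can fill in the side one cell at a
time, in both directions, starting from $c+W_i$.
\end{proof}

Write $\cX_i(a)=\gen{x_v:u_i\cdot v\leq a}$, and define $\cY_i(a)$ in the same way.
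The same filling argument shows that $\cX_i(0)=\cX_i(-1)\vee\gen{x_{W_i}}$. Hence
$x_{W_i}$ is transported by $\sigma^{u_i^\perp}$ over $\cX_i(-1)$, and likewise for
$y$. For a shift-invariant $\sigma$-algebra $\cG$, put
\[
\delta_i(z\mid\cG)=H\bigl(z_{W_i}\mid\gen{z_v:u_i\cdot v<0}\vee\cG\bigr).
\]
We omit $\cG$ when it is trivial.

\begin{lemma}\label{entropy}
$\displaystyle\lim_{n\to\infty}\frac1n H(z_{R(ng)}\mid\cG)
=\sum_{i=1}^k g_i\,\delta_i(z\mid\cG)$.
\end{lemma}
\begin{proof}
Pass from $ng$ to $(n+1)g$ by adding each $e_i$ exactly $g_i$ times, in a fixed
order. By Lemma~\ref{side}$(i)$, a step from $h-e_i$ to $h$ increases the entropy by
$H(z_{c+W_i}\mid\gen{z_{R(h-e_i)}}\vee\cG)$. By Lemma~\ref{side}$(ii)$ and martingale
convergence, this tends to $\delta_i(z\mid\cG)$. So the successive differences of
$H(z_{R(ng)}\mid\cG)$ converge to the stated sum.
\end{proof}

The next lemma replaces the product structure used at the end of
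Section~\ref{proofA}.

\begin{lemma}\label{intersection}
Let $\psi$ be a bounded function on $X$ that is measurable with respect to
$\cX_i(r_i)$ for every $i$, where $r_1,\dots,r_k\in\Z$. Then $\psi$ is local.
\end{lemma}
\begin{proof}
Let $D_i$ be the finite set that finite memory provides for $u_i$ and $W_i$. Consider
again a step from $h-e_i$ to $h$ between $ng$ and $(n+1)g$. For large $n$ we have
$h_i-1\geq r_i$ and $c+D_i\subset R(h-e_i)$. Hence $x_{c+W_i}$ is conditionally
independent of $\cX_i(h_i-1)$ given $x_{R(h-e_i)}$. By Lemma~\ref{side}$(i)$,
\[
\E(\psi\mid x_{R(h)})=\E(\psi\mid x_{R(h-e_i)}).
\]
So the martingale $\E(\psi\mid x_{R(ng)})$ is constant from some $n$ on. Its limit is
$\psi$, because the sets $R(ng)$ exhaust $\Z^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For each $i$ and each $j\geq0$ put
\[
a_i(j)=H\bigl(x_{W_i}\mid\cX_i(-1)\vee\cY_i(-j-1)\bigr),\qquad
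b_i(j)=H\bigl(y_{W_i}\mid\cY_i(-1)\vee\cX_i(j)\bigr).
\]
The sequence $a_i(j)$ increases to a limit $a_i\leq\delta_i(x)$, while $b_i(j)$
decreases to $\delta_i(y\mid\gen{x})$.

We first show that
\begin{equation}\label{sum}
a_i(j)+b_i(j)=\delta_i(x,y)\qquad\text{for every }j\geq0.
\end{equation}
Write $[a,b]=\cX_i(a)\vee\cY_i(b)$. Each of these $\sigma$-algebras is generated over
any smaller one by a finite-valued variable, so all the conditional entropies below
are finite. Expanding $H([0,0]\mid[-1,-j-1])$ in two ways gives
\begin{multline*}
H([0,0]\mid[-1,-1])+H([-1,-1]\mid[-1,-j-1])\\
=H([0,0]\mid[0,-j])+H([0,-j]\mid[-1,-j-1]).
\end{multline*}
The first term is $\delta_i(x,y)$. The second and third terms are equal by
translation invariance. Splitting the last term at $[0,-j-1]$ and translating shows
that it equals $a_i(j)+b_i(j)$. This proves~\eqref{sum}, and in the limit we obtain
$\delta_i(x,y)=a_i+\delta_i(y\mid\gen{x})$.

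Now apply Lemma~\ref{entropy} to the three terms of the inequality
\[
H(x_{R(ng)},y_{R(ng)})\geq H(x_{R(ng)})+H(y_{R(ng)}\mid x).
\]
This gives $\sum_i g_ia_i\geq\sum_i g_i\delta_i(x)$. All $g_i$ are positive and
$a_i\leq\delta_i(x)$, so $a_i=\delta_i(x)$ for every $i$.

Next, each sequence $b_i(j)$ is eventually constant. In case $(a)$ its terms are
logarithms of integers, by Lemma~\ref{integer} applied to $T=\sigma^{u_i^\perp}$ on
$(X\times Y,\lambda)$. In case $(b)$ this is Lemma~\ref{vote}, applied to the same
$T$ on $(X,\nu)$, with $\xi(y)=y_{W_i}$, $\cC(y)=\cY_i(-1)$ and $\cD(x)=\cX_i(j)$.

By~\eqref{sum}, the sequence $a_i(j)$ is eventually constant too. So there is an $r$
such that $a_i(j)=\delta_i(x)$ for all $i$ and all $j\geq r$. For these $j$, the
$\sigma$-algebras $\cX_i(0)$ and $\cY_i(-j-1)$ are conditionally independent given
$\cX_i(-1)$.

Let $f$ be local, and choose $s$ such that $f(y)$ is measurable with respect to every
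$\cY_i(s)$. Translating the conditional independence just obtained, we get
\[
\E\bigl(f(y)\mid\cX_i(a)\bigr)=\E\bigl(f(y)\mid\cX_i(a-1)\bigr)
\qquad\text{for all }a>s+r.
\]
Letting $a\to\infty$ shows that $\E(f(y)\mid x)$ is measurable with respect to
$\cX_i(s+r)$, for every $i$. By Lemma~\ref{intersection}, it is local.
\end{proof}

\end{document}
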